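# The variety of polar simplices via commuting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the main theorem of Ranestad and Schreyer on the variety of polar simplices, in its corrected form and in every characteristic other than 2. One family of lines gives both the singularity for $n\ge6$ and the Picard group for $n\le5$. Two small linear systems give smoothness and the index. We also show that the Hilbert scheme compactification is smooth exactly for $n\le4$, which answers a question of Jelisiejew, Ranestad and Schreyer.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\neq2$. Let $V$ be a vector space of dimension $n\ge2$, and let $q\in S^2V$ be nondegenerate. A *polar simplex* is a set $\Gamma=\{[v_1],\dots,[v_n]\}\subset\mathbb P(V)$ such that $q=\sum v_i^2$ for suitable representatives $v_i$. The set of polar simplices has two natural compactifications, both taken with their reduced structure:

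* $Y_n$ is its closure in $\operatorname{Hilb}_n(\mathbb P(V))$.
* $X_n$ is its closure in $\operatorname{Gr}(n,S^2V)$, under $\Gamma\mapsto\operatorname{span}(v_1^2,\dots,v_n^2)$.

All these spans contain $q$, so $X_n$ lies in $\operatorname{Gr}(n-1,S^2V/kq)$. Let $H$ be its Plücker class.

### Known results

The main theorem of Ranestad and Schreyer [RS, Theorem 1.1] states that the variety of polar simplices is rational of dimension $\binom n2$, that it is a smooth Fano variety of index 2 and Picard number 1 for $n\le5$, and that it is singular for $n\ge6$. The case $n=3$ is due to Mukai [M].

That paper states the theorem for $Y_n$ and identifies $Y_n$ with $X_n$. The identification fails for $n\ge4$, and **the statement for $Y_n$ is false when $n=4,5$** [RS′, JRS]. Jelisiejew, Ranestad and Schreyer proved in characteristic zero that the Fano statement holds for $X_n$ [JRS, Salvaged Theorem 1.1]. They left open whether $Y_4$ and $Y_5$ are smooth.

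The argument of [RS] lifts syzygies to obtain equations for an affine chart, and computes the index using Mukai's trilinear form. The repair in [JRS] adds the multigraded Hilbert scheme, a classification of unsaturated limit ideals, and Macaulay2 computations. The variety $X_4$ over $\mathbb C$ was also studied by Le Barbier Grünewald; see the introduction of [L].

### Results

We prove the full corrected theorem.

**Theorem A.** *The variety $X_n$ is rational of dimension $\binom n2$. For $n\le5$ it is smooth, $\operatorname{Pic}X_n=\mathbb ZH$, and $-K_{X_n}=2H$. For $n\ge6$ it is singular.*

We also settle the statement as originally printed.

**Theorem B.** *The variety $Y_n$ is rational of dimension $\binom n2$. For $n\le3$ it is isomorphic to $X_n$. The variety $Y_4$ is smooth, of Picard number at least 2. For $n\ge5$ the variety $Y_n$ is singular.*

The main contribution is the proof of Theorem A in §§2–5. It uses no result of the papers above, and no syzygies, Hilbert schemes or computer calculations. Beyond linear algebra and basic facts on divisors, it needs only Borel's fixed point theorem: a connected solvable linear algebraic group acting on a nonempty projective algebraic set has a fixed point.

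The following statements appear to be new:

* the corrected Fano statement for $n=4,5$ in odd characteristic;
* the smoothness of $Y_4$ and the singularity of $Y_5$;
* the fact that $X_5$ is a linear section of the Grassmannian (see the remark ending §4).

Several ideas come from earlier work. Viewing $X_n$ as a variety of commuting subspaces, and linearising the commutation relations, follows Iliev–Manivel [IM] and [L]. The contracted chart and the cone of lines in §3 are operator versions of constructions in [RS, §5], where the cone is used to prove singularity. The new observation about these lines is that, for $n\le5$, they pass through all fixed points of a solvable group. The obstruction to Picard number 1 for $Y_4$ was noted in [JRS].

## 2. Commuting operators and rationality

Given a nondegenerate symmetric form $\langle\ ,\ \rangle$ on $V$, identify $S^2V$ with the self-adjoint operators and $\Lambda^2V$ with the skew-adjoint operators by
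$$(xy)(v)=\langle y,v\rangle x+\langle x,v\rangle y,\qquad (x\wedge y)(v)=\langle y,v\rangle x-\langle x,v\rangle y .$$
Choose the form so that $q$ is the identity operator $1$. We write $k$ for the scalar operators. For a subspace $E\subset V$, the space $S^2E$ consists of the self-adjoint operators with image in $E$, or equivalently those that kill $E^\perp$. For $g\in S^2V$, direct expansion gives
$$[xy,g]=x\wedge g(y)+y\wedge g(x).\tag{1}$$

A polar simplex is now an orthogonal basis, up to order and scaling. The corresponding point of $X=X_n$ is the algebra of operators that are diagonal in this basis. These points form one orbit $X^\circ$ of $G=SO(V)$, with finite stabilisers. Hence $X$ is irreducible of dimension $\binom n2$, and $X^\circ$ is open in $X$. By closure, every $A\in X$ is a commutative algebra containing $1$.

For $0\ne v\in V$, put
$$U_v=\{A\in X:\ \text{the map } A\to V,\ a\mapsto a(v),\ \text{is bijective}\}.$$
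The determinant of this map is a section of $H$, so $X\setminus U_v$ is a hyperplane section. A polar simplex lies in $U_v$ exactly when none of its vertices is orthogonal to $v$. In particular $U_v\neq\emptyset$.

**Rationality.** Choose $g_0\in S^2V$ with distinct eigenvalues, and a cyclic vector $v$ for $g_0$. Consider the affine space
$$\mathbb E=\{g\in S^2V:\ g(v)=g_0(v)\}.$$
Each $A\in U_v$ meets $\mathbb E$ in exactly one point, and this defines a morphism $U_v\to\mathbb E$. A general $g\in\mathbb E$ has distinct eigenvalues, hence an orthogonal eigenbasis, and has $v$ as a cyclic vector. So $g\mapsto\operatorname{span}(1,g,\dots,g^{n-1})$ is a rational inverse, and $X$ is rational.

For $n=2$ we have $X=\mathbb P(S^2V/k)=\mathbb P^1$, and Theorem A follows.

## 3. A chart and a family of lines

Fix isotropic vectors $e,f$ with $\langle e,f\rangle=1$, and put $W=\{e,f\}^\perp$. Let $\lambda:\mathbb G_m\to G$ act on $e,W,f$ with weights $1,0,-1$. Define
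$$A_e=k\oplus e\cdot e^\perp=k\oplus eW\oplus ke^2 .$$

**Lemma 1.** *The space $A_e$ is a point of $U_f\subset X$. If $X$ is smooth at $A_e$, then $U_f$ is an affine space.*

*Proof.* Evaluation at $f$ has kernel $S^2(f^\perp)$ and is bijective on $A_e$. So every $A\in U_f$ is the graph of a linear map $A_e\to S^2(f^\perp)$ that kills $1$. This identifies $U_f$ with a nonempty closed $\lambda$-stable subvariety of
$$\operatorname{Hom}\big(e\cdot e^\perp,\ S^2(f^\perp)\big).\tag{2}$$
The source has weights $1,2$, and the target has weights $0,-1,-2$. So all weights of (2) are negative, and $U_f$ contains the origin, which is $A_e$.

It also follows that $k[U_f]$ is positively graded, with irrelevant ideal the maximal ideal $\mathfrak m$ of $A_e$. Such an algebra is generated by $\dim\mathfrak m/\mathfrak m^2$ elements. If $A_e$ is a smooth point, this number is $\dim U_f$, so the algebra is a polynomial ring. ∎

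From here to the end of §5, assume $n\ge3$. We use the following fact twice.

$(*)$ *The stabiliser $G_e\cong SO(W)\ltimes W$ of $e$ is connected, and acts transitively on the non-isotropic points $[u]$ of $\mathbb P(e^\perp)$.*

For transitivity, Witt's extension theorem supplies an isometry, and the reflection in $u$ corrects its determinant if necessary.

For $u\in e^\perp\setminus ke$, put
$$C_u=k\oplus e\cdot\{e,u\}^\perp,\qquad A_{e,u}=C_u\oplus ku^2 .$$
Both $A_e$ and $A_{e,u}$ contain $C_u$ as a hyperplane, so they span a line $\ell_u$ in the Grassmannian. We consider the family of these lines parametrised by $[u]\in\mathbb P(W)$.

**Lemma 2.** *Every $\ell_u$ lies in $X$. If $u$ is non-isotropic, then a closed $G$-stable subset of $X$ that misses $A_e$ is disjoint from $\ell_u$.*

*Proof.* Let $u\in e^\perp$ be non-isotropic. Then $A_{e,u}$ is the direct sum of $ku^2$ and the algebra $A_e$ formed in the quadratic space $u^\perp$. By Lemma 1, the latter is a limit of polar simplices of $u^\perp$. Adding the vertex $[u]$ shows that $A_{e,u}\in X$.

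We have $A_e=C_u\oplus k\,eu$ and $(u+te)^2\equiv u^2+2t\,eu \pmod{C_u}$. Therefore
$$\ell_u\setminus\{A_e\}=\{A_{e,u+te}:t\in k\}.$$
By $(*)$, this set lies in a single $G$-orbit. Both claims follow for non-isotropic $u$. Such $[u]$ are dense in $\mathbb P(W)$, so every $\ell_u$ lies in $X$. ∎

**Singularity for $n\ge6$.** In the chart (2), the line $\ell_u$ has direction $ex\mapsto\langle u,x\rangle u^2$, which is the tensor $u\otimes u^2\in W\otimes S^2W$. Up to factors of 2 and repetitions, the coordinates of this tensor are all the cubic monomials in the $n-2$ coordinates of $u$. So these directions span a space of dimension $\binom n3$. For $n\ge6$ we get
$$\dim T_{A_e}X\ge\binom n3>\binom n2,$$
and $X$ is singular at $A_e$.

## 4. Smoothness for $n\le5$

In this section and the next, $3\le n\le5$. Let $B\subset G$ be the connected solvable group generated by $\lambda$ and the unipotent radical of $G_e$. Its Lie algebra contains the nilpotent operators $e\wedge w$ for $w\in W$. Their common kernel is $ke$, so $[e]$ is the only $B$-fixed point of $\mathbb P(V)$.

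The singular locus of $X$ is closed and $B$-stable. By Borel's theorem, it suffices to prove smoothness at the $B$-fixed points.

**Lemma 3.** *Every $B$-fixed point $A\in X$ is either $A_e$, or $A_{e,u}$ for a nonzero isotropic $u\in W$.*

*Proof.* The common eigenlines of $A$ form a nonempty closed $B$-stable subset of $\mathbb P(V)$. By Borel's theorem it contains $[e]$. So $A=k\oplus N$, where $N$ kills $e$, that is,
$$N\subset S^2(e^\perp)=ke^2\oplus eW\oplus S^2W .$$
These summands have distinct $\lambda$-weights. Hence $N=(N\cap ke^2)\oplus eE\oplus M$ with $E\subset W$ and $M\subset S^2W$. If $M=0$, then $A=A_e$ by dimension.

Otherwise, let $0\neq I\subset W$ be the sum of the images of the operators $g\in M$.

* For $w\in W$, the operator $[e\wedge w,g]=e\cdot g(w)$ lies in $A$. Thus $I\subset E$.
* For $x\in E$, commutativity gives $0=[ex,g]=e\wedge g(x)$, so $g(x)=0$. Thus $E\subset I^\perp$.

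So $I$ is totally isotropic. Since $\dim W\le3$, it is a line $ku$, and then $M=ku^2$. Hence $A\subset A_{e,u}$, and the two spaces have the same dimension. ∎

A tangent vector to $X$ at $A$ is a linear map $\phi:A\to S^2V/A$. We write $\phi_a$ for a representative of $\phi(a)$. Differentiating the conditions $1\in A$ and $[A,A]=0$ gives
$$\phi(1)=0,\qquad [a,\phi_b]=[b,\phi_a]\quad(a,b\in A).\tag{3}$$
We show that at both kinds of point in Lemma 3, the solutions of (3) form a space of dimension at most $\binom n2$.

### The point $A_e$

Use the chart (2), and write $g_x=\phi_{ex}\in S^2(f^\perp)$ for $x\in e^\perp$. By (1), the equations (3) read
$$e\wedge g_y(x)+x\wedge g_y(e)=e\wedge g_x(y)+y\wedge g_x(e).$$
Split them according to $\Lambda^2V=(e\wedge f^\perp)\oplus\Lambda^2(f^\perp)$. For $x,y\in W$ we get
$$g_x(y)=g_y(x),\qquad x\wedge g_y(e)=y\wedge g_x(e).\tag{4}$$
For $x\in W$ and $y=e$ we get $g_e(x)=2g_x(e)$ and $x\wedge g_e(e)=0$. If $g_x=0$ for all $x\in W$, the first of these two equations gives $g_e\in kf^2$, and the second then gives $g_e=0$. So $\phi$ is determined by the $g_x$ with $x\in W$.

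Write
$$g_x=c_x+f\cdot h(x)+\mu(x)f^2,\qquad c_x\in S^2W,\quad h(x)\in W,\quad\mu(x)\in k.$$
The components $c,h,\mu$ of $\phi$ have $\lambda$-weights $-1,-2,-3$. We have
$$g_x(y)=c_x(y)+\langle h(x),y\rangle f,\qquad g_x(e)=h(x)+2\mu(x)f.$$
So (4) says the following.

* The trilinear form $\langle c_x(y),z\rangle$ on $W$ is symmetric.
* The operator $h$ is self-adjoint, and $h(x)\wedge y+x\wedge h(y)=0$. If $\dim W=2$, this equation means $\operatorname{tr}h=0$. If $\dim W=3$, it gives $h(x)\in kx+ky$ for all independent $x,y$, so $h$ is a scalar and then $2h=0$.
* We have $\mu(y)x=\mu(x)y$. So $\mu=0$ if $\dim W\ge2$.

The weight spaces of $T_{A_e}X$ therefore have at most the following dimensions.

| $n$ | weight $-1$ | weight $-2$ | weight $-3$ | total |
|---|---|---|---|---|
| 3 | 1 | 1 | 1 | 3 |
| 4 | 4 | 2 | 0 | 6 |
| 5 | 10 | 0 | 0 | 10 |

Each total equals $\dim X$. So $X$ is smooth at $A_e$, and all the bounds are attained. Adding up the weights in each row shows that
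$$\lambda\text{ acts on }\det T_{A_e}X\text{ with weight }-2n.\tag{5}$$

### The point $A=A_{e,u}$ with $u$ isotropic

Here $n$ is 4 or 5. The plane $L=ke+ku$ is totally isotropic, and $A=k+S^2L+eL^\perp$. For $x,y\in L$, equations (1) and (3) give
$$x\wedge\phi_{y^2}(x)=y\wedge\phi_{x^2}(y).$$
Wedging with $y$ shows that $\phi_{y^2}(x)\in L$ whenever $x,y$ are independent. By linearity, $\phi_b$ preserves $L$ for all $b\in S^2L$. Being self-adjoint, it also preserves $L^\perp$. By (1) and (3),
$$\beta(a,b)=[a,\phi_b]\qquad(a,b\in S^2L)$$
is then a symmetric bilinear form on the 3-dimensional space $S^2L$, with values in the line $\Lambda^2L$.

If $\beta=0$, then $x\wedge\phi_b(x)=0$ for all $x\in L$, so $\phi_b$ is a scalar on $L$. In other words,
$$\beta=0\quad\Longrightarrow\quad\phi_b\in k+S^2(L^\perp)\ \text{ for all }b\in S^2L.\tag{6}$$

**Case $n=4$.** Here $L^\perp=L$ and $A=k+S^2L$. By (6), the map $\phi\mapsto\beta$ is injective. So $\dim T_AX\le6$.

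**Case $n=5$.** Write $L^\perp=L\oplus kz$ with $\langle z,z\rangle=1$. Then $A=k\oplus S^2L\oplus k\,ez$, and the remaining equations are
$$[b,\phi_{ez}]=e\wedge\phi_b(z)+z\wedge\phi_b(e)\qquad(b\in S^2L).\tag{7}$$
The right side lies in $\Lambda^2(L^\perp)$. For $b=x^2$, the left side is $2x\wedge\phi_{ez}(x)$. Hence $\phi_{ez}(L)\subset L^\perp$, which means that the quadratic form of $\phi_{ez}$ vanishes on $L$. These are three independent conditions on the 10-dimensional space $S^2V/A$. So $\phi(ez)$ lies in a space of dimension 7.

Suppose that $\phi(ez)=0$. Wedging (7) with $e$, and using $\phi_b(e)\in L$, gives $\phi_b(e)\in ke$. Hence $\beta(e^2,\cdot)=0$, and $\beta$ lies in a space of dimension 3.

Suppose that also $\beta=0$. By (6), we may take $\phi_b=s\,uz+tz^2$ with $s,t\in k$. Then (7) reads $e\wedge(su+2tz)=0$. So $s=t=0$, and $\phi=0$.

Thus $\dim T_AX\le7+3=10$. This proves that $X$ is smooth for $n\le5$.

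**Remark.** Lemma 3 and the tangent bounds use only the conditions $1\in A$ and $[A,A]=0$. So the subscheme of the Grassmannian defined by these conditions agrees with $X$ near each of its $B$-fixed points. By Borel's theorem it equals $X$. Commutativity is a linear condition on Plücker coordinates [IM, §2.1]. Hence $X_n$ is a linear section of $\operatorname{Gr}(n-1,S^2V/k)$ for $n\le5$. In [JRS] this is proved by computer for $n=4$ and left open for $n=5$.

## 5. The Picard group and the index

**Every $G$-stable prime divisor $D\subset X$ contains $A_e$.** Suppose that $A_e\notin D$. By Lemma 2, $D\cdot\ell_u=0$ for non-isotropic $u$. Since $\mathbb P(W)$ is connected, $D\cdot\ell_u=0$ for all $u$. No $\ell_u$ is contained in $D$, so $D$ is disjoint from every $\ell_u$. By Lemma 3, $D$ has no $B$-fixed point. This contradicts Borel's theorem.

**The hyperplane section $X\setminus U_f$ is irreducible.** Each of its components is a divisor. A component disjoint from $X^\circ$ would be a component of $X\setminus X^\circ$, and so would be stable under the connected group $G$. It would then contain $A_e$, which is impossible because $A_e\in U_f$.

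So it suffices to show that $X^\circ\setminus U_f$ is irreducible. This is the set of polar simplices with a vertex in $\mathbb P(f^\perp)$. Fix such a simplex $\Gamma$ and such a vertex $[v]$. By $(*)$ applied to $f$, the set equals $G_f\cdot SO(v^\perp)\cdot\Gamma$. It is irreducible because both groups are connected.

**The Picard group.** By Lemma 1, $U_f$ is an affine space. So $\operatorname{Pic}X$ is generated by the prime divisor $X\setminus U_f$. Since $H\cdot\ell_u=1$, we conclude that $\operatorname{Pic}X=\mathbb ZH$.

**The index.** Write $\det T_X\cong\mathcal O(rH)$. Both sides carry natural $G$-actions. Since $X$ is projective, the two actions differ by a character of $G$, and $SO(V)$ has no nontrivial character for $n\ge3$. So the isomorphism is equivariant.

The fibre of $\mathcal O(H)$ at $A_e=k\oplus eW\oplus ke^2$ is $\det A_e^*$. Its $\lambda$-weight is $-(n-2)-2=-n$. Comparing with (5) gives $r=2$. This completes the proof of Theorem A. ∎

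## 6. The Hilbert scheme: proof of Theorem B

We use two standard facts about a finite subscheme of projective space. Its Hilbert function increases strictly until it reaches the length. If it imposes independent conditions on linear forms, then it is cut out by quadrics.

### Comparison with $X$

Put $Y=Y_n$ and $X'=\bigcup_vU_v$. For $A\in U_v$, the isomorphisms $V^*\cong V\cong A$ embed $\operatorname{Spec}A$ in the chart $\{\langle v,\cdot\rangle=1\}$ of $\mathbb P(V)$. The image has length $n$ and spans $\mathbb P(V)$. If $A\in X^\circ$, it is the corresponding polar simplex.

Applied to the tautological bundle of algebras, this construction gives morphisms $U_v\to Y$. They agree on a dense set, so they glue to a morphism $\rho:X'\to Y$.

Let $Y'\subset Y$ be the open set of schemes that impose independent conditions on quadrics. It contains $\rho(X')$. The rule
$$\sigma(\Gamma)=(I_\Gamma)_2^\perp\subset S^2V$$
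defines an equivariant morphism $\sigma:Y'\to X$. The maps $\rho$ and $\sigma$ are inverse on polar simplices. By density, they give an isomorphism
$$X'\cong\sigma^{-1}(X'),\tag{8}$$
where the right side is open in $Y$.

Hence $Y$ is rational of dimension $\binom n2$. It is singular for $n\ge6$, because $A_e\in X'$.

For $n\le3$ we have $X'=X$. For $n=2$, this holds because a non-scalar operator has a cyclic vector. For $n=3$, it holds because the closed $G$-stable set $X\setminus X'$ has no $B$-fixed point, by Lemma 3. So the open set in (8) is complete, and $Y\cong X$.

### The case $n=4$

Choose complementary totally isotropic planes with dual bases $e_1,e_2$ and $f_1,f_2$. Consider the subschemes parametrised by
$$p(t)=e_1+te_2+P_1(t)f_1+P_2(t)f_2,\qquad F(t)=0,$$
where $F=t^4+c_1t^3+c_2t^2+c_3t+c_4$ and $\deg P_i\le3$. They form an open set $\Omega\cong\mathbb A^{12}$ of the Hilbert scheme. It consists of the subschemes of the chart $\{\langle f_1,\cdot\rangle=1\}$ on which $1,t,t^2,t^3$ is a basis of the functions.

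The formulas
$$P_1=\alpha t+\gamma\big(t^3+c_1t^2+c_2t+\tfrac12c_3\big),\qquad P_2=-\alpha+\gamma\big(t^2+\tfrac12c_1t\big)$$
define a map $\mathbb A^6\to\Omega$ with coordinates $c_1,\dots,c_4,\alpha,\gamma$. It is a closed embedding, because $-\alpha$ and $\gamma$ are coefficients of $P_2$. On its image,
$$\langle p(s),p(t)\rangle=P_1(s)+P_1(t)+sP_2(t)+tP_2(s)=\gamma\,\frac{F(s)-F(t)}{s-t}.$$
If $\gamma\ne0$ and $F$ has distinct roots, the four points are therefore pairwise orthogonal and non-isotropic. So they form a polar simplex. Since $Y$ is irreducible of dimension 6, it follows that $Y\cap\Omega=\mathbb A^6$.

Taking $\alpha=\gamma=0$ and varying the basis, we also obtain:

$(**)$ *Any four distinct points on a totally isotropic line of $\mathbb P^3$ form a point of $Y_4$.*

**Smoothness.** It suffices to treat a $B$-fixed point $\Gamma\in Y$.

Suppose first that $\Gamma$ lies on a line. Choose a totally isotropic line $\mathbb P(kf_1+kf_2)$ disjoint from that line, with $[f_1]$ a general point of it. Then $\Gamma\in\Omega$, so $Y$ is smooth at $\Gamma$.

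Otherwise, the Hilbert function of $\Gamma$ is at least 3 in degree 1, so $\Gamma\in Y'$. The space $\sigma(\Gamma)$ contains the nondegenerate element $q$, so $\Gamma$ lies in no plane. Hence $\Gamma$ is cut out by quadrics. It follows that $\sigma(\Gamma)$ cannot contain $S^2L$ for a 2-dimensional subspace $L$, since all these quadrics would then vanish on the line $\mathbb P(L)$. By Lemma 3, $\sigma(\Gamma)=A_e$. So $Y$ is smooth at $\Gamma$ by (8).

**Picard number.** The determinant of $V^*\to H^0(\mathcal O_\Gamma(1))$ cuts out an effective divisor on $Y$. It is nonzero by $(**)$, and it is disjoint from $\rho(X')$. For non-isotropic $u$, Lemma 2 applied to $X\setminus X'$ gives $\ell_u\subset X'$. Thus a nonzero effective divisor misses the complete curve $\rho(\ell_u)$. So the Picard number is at least 2.

### The case $n=5$

Let $L\subset V$ be a totally isotropic plane, and put $\Pi=\mathbb P(L^\perp)\cong\mathbb P^2$. Every $z\in L^\perp\setminus L$ is non-isotropic, and $L\subset z^\perp$. Apply $(**)$ in $z^\perp$ and add the vertex $[z]$. This shows that any four distinct points of $\mathbb P(L)$, together with $[z]$, form a point of $Y$. By closure, the fifth point can be any point of $\Pi$ different from the first four.

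Now let $\Gamma=\{p_1,\dots,p_5\}$ consist of five distinct points of $\mathbb P(L)$. Then $\Gamma\in Y$. Moving one point at a time in $\Pi$ shows that
$$\bigoplus_iT_{p_i}\Pi\ \subset\ T_\Gamma Y\ \subset\ \bigoplus_iT_{p_i}\mathbb P(V).$$
The space on the left has dimension 10.

Let $f_1,f_2$ span a complement of $L^\perp$ in $V$. The operator $f_1\wedge f_2\in\operatorname{Lie}G$ sends every nonzero vector of $L$ outside $L^\perp$. So it induces a vector of $T_\Gamma Y$ that is not in $\bigoplus_iT_{p_i}\Pi$. Hence $\dim T_\Gamma Y\ge11>\dim Y$, and $Y_5$ is singular. This completes the proof of Theorem B. ∎
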